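# A short proof of the spectral convergence theorem for small Helmholtz resonators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardone and Khrabustovskyi proved that each small resonator inserted in a domain adds one point to the limiting spectrum of the Laplacian, and they estimated the rate of convergence. We give a short, self-contained proof of their theorem, including the statements on multiplicities and eigenfunctions. It uses Poincaré's inequality and one reflection in the plane of the window. It allows windows of any shape and improves the rate in the plane. A complement improves the rate in every dimension, to the optimal order in dimensions two and three.

## 1. The theorem

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a domain, possibly unbounded, and let $z_1,\dots,z_m\in\Omega$ be distinct. For each $k$ fix $0<\ell_k<\rho_k$ and a bounded Lipschitz domain $B_k$ with
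$$B_k\cap\{|x|<\rho_k\}=\{|x|<\rho_k,\ x_n<0\}.$$
The $k$th *resonator* is $B_{k,\varepsilon}=z_k+\varepsilon B_k$. Its *window* $D_{k,\varepsilon}$ is any nonempty relatively open subset of the flat disc $z_k+\{x_n=0,\ |x|<\ell_k\varepsilon\}$. For small $\varepsilon$ put
$$\Omega_\varepsilon=\Omega\setminus\bigcup_k(\partial B_{k,\varepsilon}\setminus D_{k,\varepsilon}).$$
As in [CK], $\Omega_\varepsilon$ is a domain, that is, each $\mathbb R^n\setminus\overline{B_k}$ is connected.

Let $V$ be the closure in $H^1(\Omega_\varepsilon)$ of the functions vanishing near $\partial\Omega$. Let $A_\varepsilon$ be the self-adjoint operator of the form $\int|\nabla u|^2$ on $V$. It is the Laplacian with Dirichlet conditions on $\partial\Omega$ and Neumann conditions on the walls of the resonators.

Let $X=\mathbb R^n$ if $n\ge3$, and let $X$ be the unit disc about $z_k$ if $n=2$. Let $\mathcal E$ be the completion of $C_c^\infty(X)$ in the norm $\|\nabla\varphi\|_{L^2}$. Define
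$$\operatorname{cap}D_{k,\varepsilon}=\min\Big\{\int_X|\nabla\varphi|^2:\ \varphi\in\mathcal E\text{ has trace }1\text{ on }D_{k,\varepsilon}\Big\},\qquad \gamma_{k,\varepsilon}=\frac{\operatorname{cap}D_{k,\varepsilon}}{4|B_{k,\varepsilon}|}.$$
In [CK] each window is a dilate of a fixed Lipschitz set, and its capacity is defined through the boundary value problem that this minimiser solves.

Assume that $\gamma_{k,\varepsilon}\to\gamma_k\in[0,\infty)$ as $\varepsilon\to0$. The limit operator is
$$A=(-\Delta_\Omega^D)\oplus\operatorname{diag}(\gamma_1,\dots,\gamma_m)\quad\text{in }L^2(\Omega)\oplus\mathbb C^m.$$
For closed $Y,Z\subset[0,\infty)$, let $\tilde d_H(Y,Z)$ be the Hausdorff distance between the closures of $(1+Y)^{-1}$ and $(1+Z)^{-1}$. Put
$$\eta=\max_k|\gamma_{k,\varepsilon}-\gamma_k|,\qquad \delta=\begin{cases}\varepsilon,&n\ge3,\\ \varepsilon|\ln\varepsilon|^{1/2},&n=2.\end{cases}$$
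Throughout, $\varepsilon$ is sufficiently small and constants do not depend on it.

**Theorem 1.**

(i) We have $\tilde d_H(\sigma(A_\varepsilon),\sigma(A))\le\eta+C\delta$. In particular, every point of $\sigma(A)$ is a limit of points of $\sigma(A_\varepsilon)$, and every compact set disjoint from $\sigma(A)$ is disjoint from $\sigma(A_\varepsilon)$ for small $\varepsilon$.

(ii) Let $\lambda$ be an eigenvalue of $A$ of finite multiplicity $N$, and let $I=[\lambda-\tau,\lambda+\tau]$, $\tau>0$, satisfy $I\cap\sigma(A)=\{\lambda\}$. For small $\varepsilon$, the spectrum of $A_\varepsilon$ in $I$ consists of eigenvalues of total multiplicity $N$, and they tend to $\lambda$.

(iii) If $N=1$ and $\psi=(\psi_0,\psi_1,\dots,\psi_m)$ is a normalised eigenvector for $\lambda$, there are normalised eigenfunctions $\psi_\varepsilon$ of $A_\varepsilon$ with
$$\|\psi_\varepsilon-\psi_0\|_{L^2(\Omega\setminus\bigcup_kB_{k,\varepsilon})}+\sum_k\big\|\psi_\varepsilon-|B_{k,\varepsilon}|^{-1/2}\psi_k\big\|_{L^2(B_{k,\varepsilon})}\le C(\eta+\delta).$$

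### Previous results

The relation between the frequency of a resonator and the capacity of its aperture goes back to Helmholtz and Rayleigh [R]. Schweizer [S] treated one small resonator with a neck in a bounded domain, with resonance below the first Dirichlet eigenvalue. Cavities of fixed size are a different regime; see [G, YZ].

The best previous result in the present setting is that of Cardone and Khrabustovskyi [CK, Theorems 2.4 and 2.5]. It is Theorem 1 with $\varepsilon|\ln\varepsilon|^{3/2}$ in place of $\delta$ when $n=2$, with $C\sum_k|\gamma_{k,\varepsilon}-\gamma_k|$ in place of $\eta$, and with no rate in (iii). I know of no other proof.

Their proof constructs four identification operators and verifies seven conditions for them. It then applies the theory of convergence in varying Hilbert spaces from [P, KP]. The verification uses:

- a Sobolev extension theorem;
- pointwise gradient bounds for the capacitary potential, and the asymptotics of planar capacity;
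- a second cut-off, at the scale of the window, estimated in dimension-dependent $L^p$ norms;
- integrations by parts involving normal derivatives on the window.

### What is new

The proof below needs neither that theory nor any item on this list. The walls have measure zero, so
$$L^2(\Omega_\varepsilon)=L^2(\Omega)\qquad\text{and}\qquad H_0^1(\Omega)\subset V.$$
We can therefore subtract the resolvents $R_\varepsilon=(A_\varepsilon+1)^{-1}$ and $R_0=(-\Delta_\Omega^D+1)^{-1}$ directly. Put
$$e_k=|B_{k,\varepsilon}|^{-1/2}\mathbf 1_{B_{k,\varepsilon}},\qquad\theta_k=(1+\gamma_{k,\varepsilon})^{-1}.$$
We show that, up to errors $O(\delta)$,
$$R_\varepsilon=R_0\ \text{ on }\{e_1,\dots,e_m\}^\perp,\qquad R_\varepsilon e_k=\theta_ke_k.$$
The theorem then follows from perturbation theory for bounded self-adjoint operators. Section 2 is the whole proof. Section 3, which Theorem 1 does not need, gives the improved rates.

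Several ingredients are borrowed. The test function in Lemma 2 is that of [CK], except that we truncate the potential at a level, a classical device in capacity theory [M]. Versions of (2) and (3) also appear in [CK]; we prove them here. Comparing resolvents in a common larger space is Weidmann's idea; see [PZ].

## 2. Proof of Theorem 1

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm, and $\|\cdot\|_E$ for the norm of $L^2(E)$. Gradients are taken off the surfaces $\partial B_{k,\varepsilon}$. Put $(u,v)_1=\langle\nabla u,\nabla v\rangle+\langle u,v\rangle$, with norm $\|\cdot\|_1$. The resolvents are contractions from $L^2$ to $V$, characterised by
$$(u,R_\varepsilon f)_1=\langle u,f\rangle\quad(u\in V),\qquad (u,R_0f)_1=\langle u,f\rangle\quad(u\in H_0^1(\Omega)).$$
Fix $L$ with $\overline{B_k}\subset\{|x|<L\}$ for all $k$. The balls $U_k=\{|x-z_k|<2L\varepsilon\}$ are disjoint and lie in $\Omega$.

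### 2.1. Two elementary estimates

**Small balls.** Let $v\in H^s(\mathbb R^n)$, $s>0$, and split its Fourier transform at $|\xi|=1/\varepsilon$. Bound the high-frequency part in $L^2$, and the low-frequency part pointwise by Cauchy–Schwarz. This gives
$$\|v\|_{U_k}^2\le C\Big(\varepsilon^{2s}+\varepsilon^n\int_{|\xi|<1/\varepsilon}\frac{d\xi}{(1+|\xi|^2)^s}\Big)\|v\|_{H^s}^2.\tag{1}$$
For $s=1$ it reads
$$\|v\|_{U_k}\le C\delta\|v\|_{H^1}.\tag{2}$$

Now let $v=R_0g$, and fix $\zeta\in C_c^\infty(\Omega)$ equal to $1$ near all the $z_k$. Since $(1-\Delta)(\zeta v)=\zeta g-2\nabla\zeta\cdot\nabla v-v\Delta\zeta$, we have $\|\zeta v\|_{H^2}\le C\|g\|$. Applying (2) to $\zeta v$ and its gradient gives
$$\|R_0g\|_{U_k}+\|\nabla R_0g\|_{U_k}\le C\delta\|g\|.\tag{3}$$

**Removing the means.** For $u\in V$, let $a_k$ be its mean over $U_k\setminus\overline{B_{k,\varepsilon}}$ and $b_k$ its mean over $B_{k,\varepsilon}$. By Cauchy–Schwarz,
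$$\varepsilon^{n/2}(|a_k|+|b_k|)\le C\|u\|_{U_k}.\tag{4}$$
Let $\tilde u_k$ equal $u-a_k$ on the first set and $u-b_k$ on the second. Both sets are $\varepsilon$-dilates of fixed connected Lipschitz domains, so Poincaré's inequality gives $\|\tilde u_k\|_{U_k}\le C\varepsilon\|\nabla u\|_{U_k}$. Call $\chi\in C_c^\infty(U_k)$ a *cut-off* if $0\le\chi\le1$ and $|\nabla\chi|\le C/\varepsilon$. For any cut-off,
$$\varepsilon^{-1}\|\chi\tilde u_k\|+\|\nabla(\chi\tilde u_k)\|\le C\|\nabla u\|_{U_k}.\tag{5}$$

Choose cut-offs $\chi_k$ equal to $1$ on $\{|x-z_k|\le L\varepsilon\}$, and put $u_0=u-\sum_k\chi_k(u-a_k)$. This function equals $a_k$ near $\overline{B_{k,\varepsilon}}$ and equals $u$ outside the $U_k$, so $u_0\in H_0^1(\Omega)$. Moreover,
$$u-u_0=\sum_k\big(\chi_k\tilde u_k+(b_k-a_k)\mathbf 1_{B_{k,\varepsilon}}\big),\qquad \|u-u_0\|_1\le C\|u\|_1,\tag{6}$$
where the bound follows from (4) and (5). Applying (2) to $u_0$ gives
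$$|B_{k,\varepsilon}|^{1/2}|a_k|\le\|u_0\|_{U_k}\le C\delta\|u\|_1.\tag{7}$$

### 2.2. The walls

**Lemma 1.** If $g\perp e_1,\dots,e_m$, then $\|R_\varepsilon g-R_0g\|_1\le C\delta\|g\|$.

*Proof.* Let $u\in V$. Since $(u_0,R_0g)_1=\langle u_0,g\rangle$,
$$(u,R_\varepsilon g-R_0g)_1=\langle u-u_0,g\rangle-(u-u_0,R_0g)_1.$$
The indicator functions in (6) are orthogonal to $g$, so by (5) the first term on the right is $O(\varepsilon)\|u\|_1\|g\|$. The function $u-u_0$ is supported in $\bigcup_kU_k$, so by (3) and (6) the second term is $O(\delta)\|u\|_1\|g\|$. Take $u=R_\varepsilon g-R_0g$. ∎

### 2.3. The windows

**Lemma 2.** There is $w_k\in V$, supported in $U_k$, with
$$\|w_k-e_k\|\le C\varepsilon,\qquad\|R_\varepsilon e_k-\theta_kw_k\|_1\le C\delta.$$

*Proof.* Take $z_k=0$. Write $B=B_{k,\varepsilon}$, $D=D_{k,\varepsilon}$, and drop the index $k$ elsewhere. Put $\kappa=\operatorname{cap}D=4\gamma_\varepsilon|B|$, so that $\kappa\le C\varepsilon^n$.

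*The potential.* Let $H$ be the minimiser defining $\kappa$. It is unique, hence real and even in $x_n$. Its Euler–Lagrange equation, tested with $\varphi-\alpha H$, says that
$$\langle\nabla\varphi,\nabla H\rangle=\alpha\kappa\quad\text{if }\varphi\in\mathcal E\text{ has constant trace }\alpha\text{ on }D.\tag{8}$$
We use the classical representation $H(x)=\int G(x,y)\,d\mu(y)$, where $G$ is the Green function of $X$ and $\mu$ is a positive measure on $\overline D$ of mass $\kappa$.

(To verify it, compare $H$ with $\min(H+s\varphi,1)$ for test functions $\varphi\ge0$ and $s\downarrow0$. This shows that $\mu=-\Delta H\ge0$. By (8), $\mu$ has the stated support and mass, and $\langle f,H\rangle=\langle\nabla Gf,\nabla H\rangle=\int Gf\,d\mu$ for $f\in C_c^\infty(X)$.)

We have $G\le C|x-y|^{2-n}$ if $n\ge3$, and $G\le\ln(2/|x-y|)$ if $n=2$. Fix $\rho'\in(\ell,\rho)$. Since $\kappa\le C\varepsilon^n$, there is a constant $C_0$ such that
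$$H(x)\le t:=C_0\delta^2\qquad\text{for }|x|\ge\rho'\varepsilon.$$

*Truncation.* For small $\varepsilon$ we have $t<1/2$. The function $h=(H-t)_+/(1-t)$ is even in $x_n$, equals $1$ on $D$, and vanishes for $|x|\ge\rho'\varepsilon$. By (8), $(1-t)\|\nabla h\|^2=\langle\nabla h,\nabla H\rangle=\kappa$. Hence
$$\|\nabla(h-H)\|^2=\frac{t\kappa}{1-t}\le C\delta^2\varepsilon^n,\qquad\|h\|^2\le C\varepsilon^2\|\nabla h\|^2\le C\varepsilon^{n+2}.\tag{9}$$
Define
$$w=|B|^{-1/2}\Big(\mathbf 1_B+\tfrac12\operatorname{sgn}(x_n)\,h\Big).$$
The bracket equals $1-h/2$ inside $B$ and $h/2$ outside. Its two traces on $D$ agree, so $w\in V$. By (9), $\|w-e\|\le C\varepsilon$.

*Reflection.* Let $u\in V$. Take a cut-off $\chi$ supported in $\{|x|<\rho\varepsilon\}$ and equal to $1$ on $\{|x|\le\rho'\varepsilon\}$. Put $r=\chi\tilde u$ and
$$\varphi(x',x_n)=r(x',|x_n|)-r(x',-|x_n|).$$
The function $r$ is $H^1$ in each half-space, so $\varphi\in\mathcal E$, and $\|\nabla\varphi\|\le C\|\nabla u\|_U$ by (5). Since $u$ does not jump across the window, the trace of $\varphi$ on $D$ is the constant $(u-a)-(u-b)=b-a$. Using the evenness of $h$ and then (8), we get
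$$4|B|^{1/2}\langle\nabla u,\nabla w\rangle=2\int\operatorname{sgn}(x_n)\,\nabla r\cdot\nabla h=\langle\nabla\varphi,\nabla h\rangle=(b-a)\kappa+\langle\nabla\varphi,\nabla(h-H)\rangle.$$
By (9), this gives
$$\big|\langle\nabla u,\nabla w\rangle-\gamma_\varepsilon|B|^{1/2}(b-a)\big|\le C\delta\|\nabla u\|_U.\tag{10}$$

Now $|B|^{1/2}b=\langle u,e\rangle$, the term containing $a$ is bounded by (7), and $\|w-e\|\le C\varepsilon$. Therefore
$$(u,w)_1=(1+\gamma_\varepsilon)\langle u,e\rangle+O(\delta)\|u\|_1.$$
Equivalently, $|(u,\theta w-R_\varepsilon e)_1|\le C\delta\|u\|_1$. Take $u=\theta w-R_\varepsilon e$. ∎

### 2.4. Conclusion

Let $P$ be the orthogonal projection onto the span of the orthonormal functions $e_k$, and let $Q=1-P$. The map
$$J:L^2(\Omega)\to L^2(\Omega)\oplus\mathbb C^m,\qquad Jf=\big(Qf,(\langle f,e_k\rangle)_k\big),$$
is an isometry, with $J^*(g,c)=Qg+\sum_kc_ke_k$.

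By (3), $\|R_0P\|=\|PR_0\|\le C\delta$. So for a unit vector $(g,c)$, Lemmas 1 and 2 give
$$R_\varepsilon J^*(g,c)=R_0g+\sum_k\theta_kc_ke_k+O(\delta)\quad\text{in }L^2(\Omega).$$
The map $J$ sends the right side to $(R_0g,(\theta_kc_k)_k)+O(\delta)$. Also $|\theta_k-(1+\gamma_k)^{-1}|\le\eta$. Hence $T_\varepsilon=JR_\varepsilon J^*$ and $T=(A+1)^{-1}$ satisfy
$$\|T_\varepsilon-T\|\le\eta+C\delta.\tag{11}$$

**(i)** The operator $T_\varepsilon$ is unitarily equivalent to $R_\varepsilon\oplus0$. Since $A_\varepsilon$ is unbounded, $0\in\sigma(R_\varepsilon)$, so $\sigma(T_\varepsilon)=\sigma(R_\varepsilon)$. Thus $\tilde d_H(\sigma(A_\varepsilon),\sigma(A))$ is the Hausdorff distance between $\sigma(T_\varepsilon)$ and $\sigma(T)$. For bounded self-adjoint operators this is at most $\|T_\varepsilon-T\|$, by the Neumann series. The remaining assertions follow because $\lambda\mapsto(1+\lambda)^{-1}$ is a homeomorphism of $[0,\infty)$ onto $(0,1]$.

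**(ii)** Let $E_\varepsilon$ and $E$ be the spectral projections of $A_\varepsilon$ and $A$ for $I$. Consider the circle whose diameter is the interval $\{(1+s)^{-1}:s\in I,\ s\ge-1/2\}$. It avoids $\sigma(T)$ and does not enclose $0$. For small $\varepsilon$, the Riesz projections of $T_\varepsilon$ and $T$ for this circle are $JE_\varepsilon J^*$ and $E$. By (11) and the resolvent identity,
$$\|JE_\varepsilon J^*-E\|\le C(\eta+\delta).\tag{12}$$
Orthogonal projections at distance less than $1$ have equal rank, so $E_\varepsilon$ has rank $N$. The corresponding eigenvalues tend to $\lambda$ by (i).

**(iii)** By (12), $E_\varepsilon J^*\psi$ has norm $1+O(\eta+\delta)$ and lies within $C(\eta+\delta)$ of $J^*\psi=Q\psi_0+\sum_k\psi_ke_k$. Let $\psi_\varepsilon$ be its normalisation. Outside the resonators, $Q\psi_0=\psi_0$. Inside them,
$$\|Q\psi_0\|_{B_{k,\varepsilon}}\le\|\psi_0\|_{B_{k,\varepsilon}}\le C\delta$$
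by (2). This proves Theorem 1. ∎

If $\Omega$ is bounded, then $T_\varepsilon$ and $T$ are compact. In that case (11) and the min–max principle also give $\lambda_j(A_\varepsilon)\to\lambda_j(A)$ for every $j$.

## 3. Complement: a better rate

Lemmas 1 and 2 hold in the energy norm. As in the Ritz method, the error in the quadratic form of the resolvent is then the square of the energy error. Put
$$\omega=\varepsilon^{n/2}\ \ (n=2,3),\qquad\omega=\varepsilon^2|\ln\varepsilon|^{1/2}\ \ (n=4),\qquad\omega=\varepsilon^2\ \ (n\ge5).$$
In all cases $\delta^2\le C\omega$.

**Theorem 2.** We have $\tilde d_H(\sigma(A_\varepsilon),\sigma(A))\le\eta+C\omega$. For $n=2,3$ the order $\omega$ cannot be improved.

*Proof.* In the notation of Lemma 2,
$$\int h\le2\int_UH\le2\kappa\sup_{y\in U}\int_UG(x,y)\,dx\le C\varepsilon^n\delta^2.$$
Also $\|w\|^2=1-|B|^{-1}\int_Bh+\tfrac14|B|^{-1}\|h\|^2$ and $\|\nabla w\|^2=\gamma_\varepsilon/(1-t)$. Hence
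$$\|w_k\|^2=1+O(\delta^2),\qquad\|\nabla w_k\|^2=\gamma_{k,\varepsilon}+O(\delta^2).\tag{13}$$
Applying (1) with $s=2$ to $\zeta R_0g$ gives $\|R_0g\|_{U_k}\le C\omega\|g\|$. Together with (10), (4) and (3), this yields
$$|\langle R_0g,w_k\rangle|+|\langle\nabla R_0g,\nabla w_k\rangle|\le C\omega\|g\|.\tag{14}$$

Define $\hat P,\hat Q,\hat J$ as in §2.4, with the orthonormal functions $\hat w_k=w_k/\|w_k\|$ in place of $e_k$. For a unit vector $(g,c)$ put
$$g'=\hat Qg,\qquad f=\hat J^*(g,c)=g'+\sum_kc_k\hat w_k,\qquad y=R_0g'+\sum_k\theta_kc_k\hat w_k.$$
We have $\|\hat w_k-e_k\|\le C\varepsilon$, and hence $\|Pg'\|\le C\varepsilon$. Lemmas 1 and 2 and (13) therefore give $\|R_\varepsilon f-y\|_1\le C\delta$. Expanding the square of this norm,
$$\langle R_\varepsilon f,f\rangle=2\operatorname{Re}\langle y,f\rangle-\|y\|_1^2+O(\delta^2).$$
By (13), (14) and $g'\perp\hat w_k$, both $\langle y,f\rangle$ and $\|y\|_1^2$ equal
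$$\langle R_0g',g'\rangle+\sum_k\theta_k|c_k|^2+O(\omega).$$
Here $g'$ may be replaced by $g$, because $\|\hat PR_0\|\le C\omega$ by (14). So the self-adjoint operator $\hat JR_\varepsilon\hat J^*-(R_0\oplus\operatorname{diag}\theta_k)$ has norm $O(\omega)$. The estimate now follows as in part (i).

For optimality, let $n\in\{2,3\}$, $m=1$, and let $\Omega$ be bounded. Let $\lambda$ be its first Dirichlet eigenvalue, with normalised eigenfunction $v>0$. Take for the window a disc (a segment if $n=2$), with radius chosen by continuity so that $\gamma_{1,\varepsilon}=\lambda$. Then $\eta=0$ and $\min\sigma(A)=\lambda$.

Since $v$ is smooth near $z_1$, estimate (10) and the bound $\|w_1-e_1\|\le C\varepsilon$ give
$$\langle\nabla v,\nabla w_1\rangle=o(\varepsilon^{n/2}),\qquad\langle v,w_1\rangle=v(z_1)|B_{1,\varepsilon}|^{1/2}+o(\varepsilon^{n/2}).$$
Put $u=v+w_1$. By (13) and $\delta^2=o(\varepsilon^{n/2})$,
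$$\|\nabla u\|^2-\lambda\|u\|^2=-2\lambda v(z_1)|B_{1,\varepsilon}|^{1/2}+o(\varepsilon^{n/2}),\qquad\|u\|^2\to2.$$
Thus $\min\sigma(A_\varepsilon)\le\lambda-c_0\varepsilon^{n/2}$ for some $c_0>0$. So $\tilde d_H(\sigma(A_\varepsilon),\sigma(A))$ is at least a positive multiple of $\varepsilon^{n/2}$. ∎
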